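\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\f}{\varphi}
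\numberwithin{equation}{section}

\begin{document}

\title{On the completion of spaces of filtrations on local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completion of the space of saturated filtrations on an arbitrary Noetherian local ring with respect to L.~Qi's Darvas metric $d_1$. It is the cone of nef functions of finite volume on the set of divisorial valuations, and on bounded sets $d_1$ is H\"older equivalent to a Banach norm. We place $d_1$ in a family of metrics $d_p$, $1\le p<\infty$, which have the same completion and explicit geodesics along which the distance is convex. The metric $d_2$ is CAT(0). In dimension at least two, the completion is homeomorphic to a Hilbert space and the filtrations are meagre in it. We also answer Qi's questions on contractibility and on continuity along decreasing sequences.
\end{abstract}

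\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, $(R,\fm,\kappa)$ is a Noetherian local ring of dimension $n\ge1$. We do not assume that $R$ is reduced or that it contains a field.

An \emph{$\fm$-filtration} is a decreasing, left continuous family $\fa=(\fa_\lambda)_{\lambda>0}$ of $\fm$-primary ideals with $\fa_\lambda\fa_\mu\subset\fa_{\lambda+\mu}$. Its \emph{multiplicity} is $\e(\fa)=\lim_m\e(\fa_m)/m^n$. L.~Qi \cite{Qi24} introduced the function
\[
 d_1(\fa,\fb)=2\e(\fa\cap\fb)-\e(\fa)-\e(\fb),
\]
a local version of the Darvas metric \cite{Dar15,BJ21}. For analytically irreducible $R$, \cite[Theorem 1.1]{Qi24} states that $d_1$ is a pseudometric on filtrations of positive multiplicity, that the Hausdorff quotient is the space $\Fil^s$ of saturated filtrations, and that $\Fil^s$ is geodesic if $R$ contains a field. The problem of completeness is raised in \cite[\S6.4]{Qi24}, with two questions. Is $\e$ continuous along decreasing sequences in $\Fil^s$? Is $\Fil^s$ contractible?

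Since then, Qi \cite{Qi26} has embedded $\Fil^s$ in a space of b-divisors for normal excellent $R$, and Cutkosky \cite{Cut26} has extended the theorems of Rees and Minkowski for filtrations to all Noetherian local rings. Jonsson and Wu \cite{JW26} have studied analogous metrics and their completions for affine varieties in characteristic zero. To our knowledge, the completion of $\Fil^s$ has not been described. We determine it for every $R$, together with its geodesics and its homeomorphism type, and we answer both questions.

\subsection{The metric geometry of the completion}

\subsubsection{The volume norm and nef functions}

Let $P_1,\dots,P_\rho$ be the minimal primes of $\hat R$ for which $R_i=\hat R/P_i$ has dimension $n$. Let $\cV_i$ be the set of divisorial valuations of $R_i$ centered at its maximal ideal, normalized to have value group $\bZ$, and let $\cV=\bigsqcup_i\cV_i$. We evaluate $v\in\cV_i$ on $R$ through $R\to R_i$. An $\fm$-primary ideal $I$ and a filtration $\fa$ define functions on $\cV$ by
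\[
 \f_I(v)=v(I),\qquad \f_\fa(v)=\inf_{\lambda>0}\frac{v(\fa_\lambda)}{\lambda}=\lim_{\lambda\to\infty}\frac{v(\fa_\lambda)}{\lambda}.
\]
As in \cite{BLQ24}, the \emph{saturation} of $\fa$ is given by $\widetilde\fa_\lambda=\{f\in\fm\mid v(f)\ge\lambda\f_\fa(v)\text{ for all }v\in\cV\}$. Let $\Fil$ be the set of filtrations with $\f_\fa>0$ everywhere, and $\Fil^s$ the subset where $\fa=\widetilde\fa$. For analytically irreducible $R$ these are the spaces of \cite{Qi24}; see Section \ref{sec:proof}.

For any function $u:\cV\to\bR$ and finite set $S\subset\cV$, define a filtration $\fa^{u,S}$ by
\[
 \fa^{u,S}_\lambda=\{f\in\fm\mid v(f)\ge\lambda|u(v)|\text{ for all }v\in S\},
\]
and put
\[
 \vol(u)=\sup_S\e(\fa^{u,S}),\qquad \|u\|=\vol(u)^{1/n},\qquad \cB=\{u\mid \|u\|<\infty\}.
\]
We call a function on $\cV$ \emph{nef} if it lies in the closure, for pointwise convergence, of the set of functions $c\f_I$ with $c>0$ and $I$ an $\fm$-primary ideal. This follows the definition of nef b-divisors in \cite{BdFF12}, up to sign. Let $\cE$ be the set of nef functions of finite volume.

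\begin{theorem}\label{thm:completion}
Let $(R,\fm)$ be a Noetherian local ring of dimension $n\ge1$. Then
\begin{enumerate}
\item $(\cB,\|\cdot\|)$ is a Banach space, and $\cE$ is a closed convex cone in it;
\item $d_1(\f,\psi):=2\vol(\max\{\f,\psi\})-\vol(\f)-\vol(\psi)$ is a complete metric on $\cE$, and
\begin{equation}\label{eqn:holder}
 \|\f-\psi\|^n\le d_1(\f,\psi)\le 2n\,(\|\f\|+\|\psi\|)^{n-1}\|\f-\psi\|;
\end{equation}
\item $\e(\fa)=\vol(\f_\fa)$ and $d_1(\fa,\fb)=d_1(\f_\fa,\f_\fb)$ for all filtrations, the Hausdorff quotient of $(\Fil,d_1)$ is $\Fil^s$, and $\fa\mapsto\f_\fa$ identifies the completion of $(\Fil^s,d_1)$ with $(\cE,d_1)$;
\item a net $\f_k$ converges to $\f$ in $(\cE,d_1)$ if and only if $\f_k\to\f$ pointwise and $\vol(\f_k)\to\vol(\f)$. The sets $\{\f\in\cE\mid\vol(\f)\le C\}$ are compact for pointwise convergence.
\end{enumerate}
\end{theorem}

The first inequality in \eqref{eqn:holder} is an equality when $\psi=0$. From now on we regard $\Fil^s$ as a subset of $\cE$.

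\subsubsection{Geodesics and the metrics $d_p$}

Write $c\fa$ for the rescaled filtration $(\fa_{c\lambda})_\lambda$. For $\fa,\fb\in\Fil$, we show that there is a unique finite measure $\sigma=\sigma_{\fa,\fb}$ on the segment $\Sigma=\{(x,y)\in\bR_{>0}^2\mid x+y=1\}$ with
\begin{equation}\label{eqn:sigma}
 \e(s\fa\cap t\fb)=\int_\Sigma\max\{s/x,\,t/y\}^n\,d\sigma\qquad(s,t\ge0).
\end{equation}
When $R$ is analytically irreducible and contains a field, this is the polar form of the measure of \cite[Section 4]{BLQ24}. For $1\le p<\infty$, define
\[
 d_p(\fa,\fb)=\big\|x^{-n/p}-y^{-n/p}\big\|_{L^p(\sigma)}.
\]
By \eqref{eqn:sigma}, this agrees with $d_1$ for $p=1$. For $0<t<1$, let $\gamma_t$ be the saturation of the family
\begin{equation}\label{eqn:gamma}
 \lambda\longmapsto\sum_{x,y>0,\ (1-t)x^{-n/p}+ty^{-n/p}\le\lambda^{-n/p}}\fa_x\cap\fb_y,
\end{equation}
and put $\gamma_0=\widetilde\fa$, $\gamma_1=\widetilde\fb$.

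\begin{theorem}\label{thm:geodesic}
Let $(R,\fm)$ be a Noetherian local ring of dimension $n\ge1$, and let $1\le p<\infty$. Then
\begin{enumerate}
\item for $\fa,\fb\in\Fil^s$, the saturations of $\lambda\mapsto\sum_{(1-t)x+ty=\lambda}\fa_x\cap\fb_y$, $0\le t\le1$, form a continuous path from $\fa$ to $\fb$ of $d_1$-length $d_1(\fa,\fb)$;
\item $d_p$ is a metric on $\Fil^s$, and its completion is $\cE$, with the same topology for every $p$;
\item $d_p(\gamma_s,\gamma_t)=|s-t|\,d_p(\fa,\fb)$, and $t\mapsto d_p(\gamma_t,\eta_t)$ is convex for any two paths $\gamma,\eta$ of the form \eqref{eqn:gamma}. These paths extend continuously to endpoints in $\cE$, with the same properties;
\item $(\Fil^s,d_2)$ and $(\cE,d_2)$ are $\mathrm{CAT}(0)$ spaces.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1(3)]{Qi24} without its hypotheses on $R$.

\subsection{Topology and decreasing sequences}

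If $n=1$, then $\Fil^s=\bR_{>0}^\rho$ and $\cE=\bR_{\ge0}^\rho$. In higher dimension, the homeomorphism type of $\cE$ depends only on the cardinal $\tau=\max\{|\kappa|,\aleph_0\}$.

\begin{theorem}\label{thm:topology}
Let $(R,\fm,\kappa)$ be a Noetherian local ring of dimension $n\ge1$. Then
\begin{enumerate}
\item $\Fil^s$ is a convex subset of $\cB$, and hence $(\Fil^s,d_1)$ is contractible;
\item if $n\ge2$, then $\cE$ is homeomorphic to the Hilbert space $\ell^2(\tau)$, and $\Fil^s$ is meagre in $\cE$. In particular, no complete metric induces the topology of $\Fil^s$;
\item if $n\ge2$, then for every $\fa\in\Fil^s$ and $\epsilon>0$ there is a decreasing sequence $\fa^{(l)}\in\Fil^s$ with $\bigcap_l\fa^{(l)}=\fa$ and $\e(\fa^{(l)})<\epsilon$ for all $l$.
\end{enumerate}
\end{theorem}

So the question on contractibility has a positive answer. The question on decreasing sequences has a negative answer, as expected in \cite{Qi24}, and continuity fails at every point of $\Fil^s$ once $n\ge2$.

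\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the standard results that we use. Sections \ref{sec:norm}, \ref{sec:geodesic} and \ref{sec:topology} treat the volume norm, the geodesics and the topology for a complete local domain. Section \ref{sec:proof} deduces the theorems for all $R$. Section \ref{sec:discussion} contains further comparisons with earlier work, an example and a question.

\medskip
\noindent\textbf{Notation.}
We write $\ell$ for length. By convention $\fa_0=R$, the family $0\fa$ is constantly $R$, and $\e(R)=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtrations and saturations}

Left continuity plays no role in the definitions of $\e$, $\f_\fa$, $d_1$ and $\widetilde\fa$, nor in Section \ref{sec:norm}. We therefore use these notions for all decreasing multiplicative families of $\fm$-primary ideals. The saturation of such a family is a filtration, since $\widetilde\fa_\lambda=\bigcap_{\mu<\lambda}\widetilde\fa_\mu$ and $R/\widetilde\fa_\lambda$ is Artinian.

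The following facts are immediate from the definitions. We have $\fa\subset\widetilde\fa$ and $\f_{\widetilde\fa}=\f_\fa$. If $\fb$ is saturated, then $\fa\subset\fb$ if and only if $\f_\fa\ge\f_\fb$. Each $\fa^{u,S}$ is saturated. Finally, $\f_{c\fa}=c\f_\fa$ and $\f_{\fa\fb}=\f_\fa+\f_\fb$, where $(\fa\fb)_\lambda=\fa_\lambda\fb_\lambda$.

\subsection{Complete local domains}

In this subsection $R$ is a complete local domain, and $I,J$ are $\fm$-primary ideals. We use the following published results.
\begin{enumerate}
\item[(F1)] The limit $\e(\fa)$ exists and equals $\lim_m n!\,\ell(R/\fa_m)/m^n$ \cite[Theorem 6.5]{Cut14}. By monotonicity, $\e(c\fa)=c^n\e(\fa)$ for real $c>0$.
\item[(F2)] Minkowski's inequality holds: $\e(IJ)^{1/n}\le\e(I)^{1/n}+\e(J)^{1/n}$ \cite[\S17.7]{HS06}.
\item[(F3)] The Rees valuations of $I$ form a finite set $S\subset\cV$, and for all $m$ we have $\overline{I^m}=\{f\mid v(f)\ge m\,v(I)\text{ for }v\in S\}$ and $\e(\overline{I^m})=m^n\e(I)$ \cite[Chapters 10, 11]{HS06}.
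\item[(F4)] For $v,w\in\cV$ there is $C>0$ with $v\le Cw$ on $R$ \cite{Ree89}.
\item[(F5)] The valuation ring of $v\in\cV$ is a discrete valuation ring essentially of finite type over $R$ \cite[Theorem 9.3.2]{HS06}. By definition, its residue field has transcendence degree $n-1$ over $\kappa$.
\end{enumerate}

\begin{lemma}\label{lem:bounded}
If $\f_\fa\not\equiv0$, then $\e(\fa)>0$ and $c\f_\fm\le\f_\fa\le C\f_\fm$ for some $c,C>0$. In particular, for $v\in\cV$ the filtration $\lambda\mapsto\{f\mid v(f)\ge\lambda\}$ has positive multiplicity, which we denote by $\e(v)$.
\end{lemma}

\begin{proof}
The upper bound follows from $\fm^C\subset\fa_1$. If $\f_\fa(v)>0$, compare $v$ with the Rees valuations of $\fm$ by (F4). Then (F3) gives $c>0$ with $\fa_\lambda\subset\overline{\fm^{\lfloor c\lambda\rfloor}}$ for all $\lambda$, and the other assertions follow.
\end{proof}

Define the one-sided distance
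\[
 \delta(\fa,\fb)=\e(\fa\cap\fb)-\e(\fb)=\lim_m\frac{n!}{m^n}\,\ell\big(\fb_m/(\fa_m\cap\fb_m)\big).
\]
Since $\ell(K/I\cap K)\le\ell(K/J\cap K)+\ell(J/I\cap J)$ for any three $\fm$-primary ideals,
\begin{equation}\label{eqn:triangle}
 \delta(\fa,\fc)\le\delta(\fa,\fb)+\delta(\fb,\fc).
\end{equation}
Thus $d_1(\fa,\fb)=\delta(\fa,\fb)+\delta(\fb,\fa)$ is a pseudometric, as in \cite{Qi24}.

\subsection{Restriction to components}

Now let $R$ be arbitrary, and put $m_i=\ell(\hat R_{P_i})$. The associativity formula for multiplicities gives
\begin{equation}\label{eqn:assoc}
 \e(\fa)=\sum_im_i\,\e(\fa R_i).
\end{equation}
In particular, the limit $\e(\fa)$ exists. Clearly $\f_\fa=\f_{\fa R_i}$ on $\cV_i$.

\begin{lemma}\label{lem:restriction}
\begin{enumerate}
\item For filtrations $\fa,\fb$ on $R$, we have $\f_{\fa\cap\fb}=\f_{\fa R_i\cap\fb R_i}$ on $\cV_i$.
\item Given filtrations $\fa^{(i)}$ on the $R_i$, let $\fa_\lambda$ be the set of $f\in R$ that map into $\fa^{(i)}_\lambda$ for all $i$. Then $\f_\fa=\f_{\fa^{(i)}}$ on $\cV_i$.
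\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the inequality $\ge$ is clear. Extension identifies the $\fm$-primary ideals of $R$ and $\hat R$, so we may assume $R=\hat R$. Fix $v\in\cV_i$. Choose $N$ and $g\notin P_i$ with $gP_i^N=0$. Then $v(g)<\infty$, and $g\in P_j$ for $j\ne i$.

(1) Let $f\in(\fa_\lambda+P_i)\cap(\fb_\lambda+P_i)$. By the binomial formula, $gf^k\in\fa_{(k-N)\lambda}\cap\fb_{(k-N)\lambda}$ for $k>N$. Letting $k\to\infty$ gives $\f_{\fa\cap\fb}(v)\le v(f)/\lambda$.

(2) If $f$ lifts an element of $\fa^{(i)}_\lambda$, then $gf^k\in\fa_{k\lambda}$ for all $k$. Hence $\f_\fa(v)\le v(f)/\lambda$.
\end{proof}

\subsection{Two chains of submodules}

The facts in this subsection are classical; see \cite{Cor18} for a treatment in modular lattices. Let $F_1\subset\dots\subset F_k$ and $G_1\supset\dots\supset G_k$ be submodules of finite colength in a module $M$, and write $\ell'(N)=\ell(M/N)$. The sum $\sum_{i\le j}F_i\cap G_i$ lies between $F_j\cap G_j$ and $F_j$, so it meets $F_{j+1}\cap G_{j+1}$ in $F_j\cap G_{j+1}$. By induction,
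\begin{equation}\label{eqn:stairs}
 \ell'\Big(\sum_{i=1}^kF_i\cap G_i\Big)=\sum_{i=1}^k\ell'(F_i\cap G_i)-\sum_{i=1}^{k-1}\ell'(F_i\cap G_{i+1}).
\end{equation}
Any finite sum of intersections of members of two chains has this form after redundant terms are discarded. The same identity holds for two chains of sets, with unions in place of sums and with $\ell'$ the measure of the complement.

Suppose that $M$ has finite length. A \emph{flag} is an increasing, right continuous family $(F_r)_{r\ge0}$ of submodules with $F_r=M$ for $r\gg0$. For flags $F,G$ and a fixed $t\in(0,1)$, put
\[
 \tr F=\int_0^\infty\ell(M/F_r)\,dr,\qquad (F*G)_r=\sum_{a,b\ge0,\ (1-t)a+tb\le r}F_a\cap G_b .
\]

\begin{lemma}\label{lem:trace}
We have $\tr(F*G)=(1-t)\tr F+t\tr G$.
\end{lemma}

\begin{proof}
The step function $\ell(F_a\cap G_b)$ equals $\nu([0,a]\times[0,b])$ for a measure $\nu$ of mass $\ell(M)$, supported on the finitely many pairs of jumps of $F$ and $G$ (we count $0$ as a jump). Apply \eqref{eqn:stairs} to submodules and to rectangles. This gives $\ell(M/(F*G)_r)=\nu\{(1-t)a+tb>r\}$. Hence $\tr(F*G)=\int((1-t)a+tb)\,d\nu$, while $\tr F=\int a\,d\nu$ and $\tr G=\int b\,d\nu$.
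\end{proof}

\section{The volume norm and the Darvas metric}\label{sec:norm}

In Sections \ref{sec:norm}--\ref{sec:topology}, $R$ is a complete local domain.

\subsection{The volume norm}

\begin{lemma}\label{lem:norm}
For functions $u,u'$ on $\cV$, the following hold.
\begin{enumerate}
\item $\|cu\|=|c|\,\|u\|$, and $\|u\|\le\|u'\|$ if $|u|\le|u'|$.
\item $\|u+u'\|\le\|u\|+\|u'\|$ and $\vol(\max\{|u|,|u'|\})\le\vol(u)+\vol(u')$.
\item $\e(v)|u(v)|^n\le\vol(u)$ for $v\in\cV$.
\item The maps $u\mapsto\e(\fa^{u,S})$ and $u\mapsto\vol(u)$ are lower semicontinuous for pointwise convergence.
\end{enumerate}
Consequently $\cB$ is a Banach space, and norm convergence implies pointwise convergence.
\end{lemma}

\begin{proof}
Part (1) is clear, and (3) is the case $S=\{v\}$ of the definition. The first inequality in (2) follows from $\fa_m^{u,S}\fa_m^{u',S}\subset\fa_m^{u+u',S}$ and (F2). The second follows from $\ell(R/I\cap J)\le\ell(R/I)+\ell(R/J)$. For (4), if $u_k\to u$ pointwise and $0<\epsilon<1$, then eventually $|u_k|\ge(1-\epsilon)|u|$ on $S$. Thus $\e(\fa^{u_k,S})\ge(1-\epsilon)^n\e(\fa^{u,S})$.

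By (3) and Lemma \ref{lem:bounded}, $\|\cdot\|$ is a norm and a Cauchy sequence $u_k$ has a pointwise limit $u$. By (4), $\|u_k-u\|\le\liminf_l\|u_k-u_l\|$, which tends to $0$.
\end{proof}

The next estimate is the key step. For a single valuation, the multiplication map in its proof appears in \cite[Proposition 3.12]{BLQ24}. What matters here is that one element can serve finitely many valuations at once, with no loss in the constant.

\begin{proposition}\label{prop:key}
If $\fa\subset\fb$, then $\vol(\f_\fa-\f_\fb)\le\e(\fa)-\e(\fb)$.
\end{proposition}

\begin{proof}
Fix a finite set $S$ and $\epsilon>0$. Choose an integer $k_0$ such that $J=\fb_{k_0}$ satisfies $v(J)\le k_0(\f_\fb(v)+\epsilon)$ for all $v\in S$. For each $v\in S$,
\[
 \bigoplus_{j\ge0}\{f\in J^j\mid v(f)>j\,v(J)\}
\]
is a homogeneous prime of the Rees algebra $\bigoplus_jJ^j$ that does not contain the irrelevant ideal. By homogeneous prime avoidance, there are $j\ge1$ and $f\in J^j$ with $v(f)=j\,v(J)$ for all $v\in S$. With $k=jk_0$, we have $f\in\fb_k$ and $v(f)\le k(\f_\fb(v)+\epsilon)$ on $S$.

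Multiplication by $f^m$ embeds $R/K_m$ in $\fb_{km}/\fa_{km}$, where $K_m=(\fa_{km}:f^m)$. For $g\in K_m$ and $v\in S$,
\[
 v(g)\ge km\,\f_\fa(v)-m\,v(f)\ge km\,(\f_\fa(v)-\f_\fb(v)-\epsilon).
\]
So $K_m\cap\fm\subset\fa^{u_\epsilon,S}_{km}$, where $u_\epsilon=\max\{\f_\fa-\f_\fb-\epsilon,0\}$. Therefore
\[
 \ell(R/\fa^{u_\epsilon,S}_{km})\le1+\ell(\fb_{km}/\fa_{km}),
\]
and (F1) gives $\e(\fa^{u_\epsilon,S})\le\e(\fa)-\e(\fb)$. Let $\epsilon\to0$ using Lemma \ref{lem:norm}(4), and take the supremum over $S$.
\end{proof}

\begin{proposition}\label{prop:formula}
For all $\fa,\fb$ we have $\|k^{-1}\f_{\fa_k}-\f_\fa\|\to0$ as $k\to\infty$, and
\[
 \e(\fa)=\vol(\f_\fa),\qquad \e(\fa\cap\fb)=\vol(\max\{\f_\fa,\f_\fb\}).
\]
\end{proposition}

\begin{proof}
The filtration $\lambda\mapsto(\fa_k)^{\lceil\lambda/k\rceil}$ is contained in $\fa$. Its function is $\f_k=k^{-1}\f_{\fa_k}$ and its multiplicity is $\e(\fa_k)/k^n$. So $\|\f_k-\f_\fa\|\to0$ by Proposition \ref{prop:key}. Taking for $S$ the Rees valuations of $\fa_k$ shows that $\vol(\f_k)\ge\e(\fa_k)/k^n$. Hence $\vol(\f_\fa)\ge\e(\fa)$. The reverse inequality follows from $\fa\subset\fa^{\f_\fa,S}$.

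Put $u=\max\{\f_\fa,\f_\fb\}$. Since $\f_{\fa\cap\fb}\ge u$, we have $\e(\fa\cap\fb)\ge\vol(u)$. Conversely, given $\epsilon>0$, choose $S$ so large that $\fa'=\fa^{\f_\fa,S}$ and $\fb'=\fa^{\f_\fb,S}$ satisfy $\e(\fa')\ge\e(\fa)-\epsilon$ and $\e(\fb')\ge\e(\fb)-\epsilon$. The module $(\fa'_m\cap\fb'_m)/(\fa_m\cap\fb_m)$ embeds in $\fa'_m/\fa_m\oplus\fb'_m/\fb_m$, and $\fa'\cap\fb'=\fa^{u,S}$. Thus $\e(\fa\cap\fb)\le\vol(u)+2\epsilon$.
\end{proof}

\begin{corollary}\label{cor:holder}
The inequalities \eqref{eqn:holder} hold for $\f=\f_\fa$ and $\psi=\f_\fb$, and $d_1(\f,\psi)=d_1(\fa,\fb)$. In particular, $d_1(\fa,\fb)=0$ if and only if $\widetilde\fa=\widetilde\fb$.
\end{corollary}

\begin{proof}
The equality follows from Proposition \ref{prop:formula}. With $\fc=\fa\cap\fb$, we have $|\f-\psi|\le\max\{\f_\fc-\f,\f_\fc-\psi\}$. Lemma \ref{lem:norm}(2) and Proposition \ref{prop:key} give
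\[
 \vol(\f-\psi)\le(\e(\fc)-\e(\fa))+(\e(\fc)-\e(\fb))=d_1(\fa,\fb).
\]
For the upper bound, let $N=\|\max\{\f,\psi\}\|\le\|\f\|+\|\psi\|$. Since $\max\{\f,\psi\}\le\f+|\f-\psi|$, we have $0\le N-\|\f\|\le\|\f-\psi\|$. So $N^n-\|\f\|^n\le nN^{n-1}\|\f-\psi\|$. Add the same inequality for $\psi$.
\end{proof}

\subsection{Nef functions and completeness}

For a function $\f\ge0$ and a finite set $S$, let $\f_S$ denote the function of the filtration $\fa^{\f,S}$. It increases with $S$, and $\f_S\ge\f$ on $S$.

\begin{lemma}\label{lem:domination}
If $\psi$ is nef and $\psi\ge\f$ on $S$, then $\psi\ge\f_S$ on $\cV$.
\end{lemma}

\begin{proof}
Fix $w\in\cV$ and $0<\epsilon<1$. Choose $c$ and $I$ with $c\,v(I)\ge(1-\epsilon)\f(v)$ for $v\in S$ and $c\,w(I)\le\psi(w)+\epsilon$. Then $I\subset\fa^{\f,S}_{(1-\epsilon)/c}$, so $\f_S(w)\le(\psi(w)+\epsilon)/(1-\epsilon)$.
\end{proof}

\begin{proposition}\label{prop:complete}
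Theorem \ref{thm:completion} holds for complete local domains.
\end{proposition}

\begin{proof}
Since $\f_I+\f_J=\f_{IJ}$, the nef functions form a convex cone, which is closed for pointwise convergence. So $\cE$ is a closed convex cone in $\cB$. It contains every $\f_\fa$ by Proposition \ref{prop:formula}.

Let $\f\in\cE$. By Lemma \ref{lem:domination}, $\f_S\le\f$ with equality on $S$, so $\f_S\to\f$ pointwise as $S$ grows. For $T\supset S$, Proposition \ref{prop:key} gives $\vol(\f_T-\f_S)\le\vol(\f)-\e(\fa^{\f,S})$. By lower semicontinuity,
\begin{equation}\label{eqn:approx}
 \|\f-\f_S\|^n\le\vol(\f)-\e(\fa^{\f,S}).
\end{equation}
The right side tends to $0$ as $S$ grows. Since $\f_S+\epsilon\f_\fm\in\Fil^s$ for $\epsilon>0$, the set $\Fil^s$ is norm dense in $\cE$.

The function $d_1$ on $\cE\times\cE$ is norm continuous, by Lemma \ref{lem:norm}. So the triangle inequality and \eqref{eqn:holder} extend from $\Fil^s$ to $\cE$. By \eqref{eqn:holder}, $d_1$ is a metric with the same Cauchy and convergent sequences as the norm. Together with Corollary \ref{cor:holder}, this proves (1)--(3).

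For (4), norm convergence clearly implies the two conditions. Conversely, assume them, and fix $S$ and $0<\epsilon<1$. Put $\psi=(1-\epsilon)\f_S\le\f$. By Lemma \ref{lem:domination}, eventually $\psi\le\f_k$, and then
\[
 d_1(\f_k,\f)\le d_1(\f_k,\psi)+d_1(\psi,\f)=\vol(\f_k)+\vol(\f)-2\vol(\psi).
\]
The right side tends to $2\vol(\f)-2(1-\epsilon)^n\e(\fa^{\f,S})$, which can be made arbitrarily small. The compactness statement follows from Lemma \ref{lem:norm}(3),(4) and Tychonoff's theorem.
\end{proof}

\begin{remark}
On a finite set $S$, each $\f_I$ agrees with a multiple of $v\mapsto v(f)$ for some $f$, by the prime avoidance argument above. Conversely, for $0\ne f\in\fm$, the function $v\mapsto v(f)$ agrees on $S$ with $\f_{(f)+\fm^N}$ for large $N$. By the Hahn--Banach theorem, $\f$ is therefore nef if and only if $\sum_jc_j\f(v_j)\ge0$ whenever $\sum_jc_jv_j(f)\ge0$ for all nonzero $f\in R$.
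\end{remark}

\section{Geodesics and the metrics $d_p$}\label{sec:geodesic}

\subsection{The measure of a pair of filtrations}

Fix $\fa,\fb\in\Fil$. Let $Q=[0,\infty)^2$ and $Q_{s,t}=[s,\infty)\times[t,\infty)$. We build the measure of \cite{BLQ24} from lengths alone, so that no coefficient field is needed.

\begin{lemma}\label{lem:measure}
There is a unique finite measure $\sigma$ on $\Sigma$ satisfying \eqref{eqn:sigma}. It depends only on $\widetilde\fa$ and $\widetilde\fb$.
\end{lemma}

\begin{proof}
The function $H(s,t)=\e(s\fa\cap t\fb)=\vol(\max\{s\f_\fa,t\f_\fb\})$ on $Q$ is continuous, homogeneous of degree $n$, and depends only on the saturations. For $s\le s'$ and $t\le t'$, the number
\[
 H(s',t)+H(s,t')-H(s,t)-H(s',t')
\]
is nonnegative, being the normalized limit of the lengths of
\[
 (\fa_{ms}\cap\fb_{mt})/(\fa_{ms'}\cap\fb_{mt}+\fa_{ms}\cap\fb_{mt'}).
\]
Let $\mu$ be the Lebesgue--Stieltjes measure on $Q$ giving this mass to $[s,s')\times[t,t')$. By Lemma \ref{lem:bounded}, $H(s,t)=H(0,t)$ for $t\gg s$, so $\mu\{x<s\}=H(s,0)$. Likewise $\mu\{y<t\}=H(0,t)$. Hence
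\begin{equation}\label{eqn:mu}
 \mu(Q\setminus Q_{s,t})=H(s,t).
\end{equation}
Since $\mu$ is homogeneous of degree $n$, it equals $nr^{n-1}dr\otimes\sigma$ in the coordinates $rz$, with $r>0$ and $z\in\overline\Sigma$. Then \eqref{eqn:mu} becomes \eqref{eqn:sigma}. As $H(1,1)<\infty$, the endpoints of $\overline\Sigma$ have no mass. Uniqueness holds because \eqref{eqn:mu} determines $\mu$ on rectangles.
\end{proof}

Call $h:Q\to[0,\infty)$ a \emph{gauge} if it is continuous, nondecreasing in each variable, homogeneous of degree one, and $h(1,1)>0$. Put
\[
 h(\fa,\fb)_\lambda=\sum_{h(x,y)\ge\lambda}\fa_x\cap\fb_y .
\]
A concave gauge is superadditive, so in that case $h(\fa,\fb)$ is multiplicative. Its function is at least $\min\{\f_\fa,\f_\fb\}/h(1,1)$, so its saturation lies in $\Fil^s$.

\begin{proposition}\label{prop:gauge}
Let $h,h'$ be concave gauges, and let $\sigma'$ be the measure of the pair $h(\fa,\fb)$, $h'(\fa,\fb)$. If $\Phi\ge0$ is a Borel function on $\bR_{>0}^2$, homogeneous of degree $-n$, then $\int\Phi\,d\sigma'=\int\Phi(h,h')\,d\sigma$. In particular,
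\[
 \e(h(\fa,\fb))=\int h^{-n}d\sigma,\qquad d_p\big(h(\fa,\fb),h'(\fa,\fb)\big)=\big\|h^{-n/p}-h'^{\,-n/p}\big\|_{L^p(\sigma)}.
\]
\end{proposition}

\begin{proof}
We first show that every gauge $h$, concave or not, satisfies
\begin{equation}\label{eqn:gauge}
 \lim_m\frac{n!}{m^n}\,\ell(R/h(\fa,\fb)_m)=\mu\{h<1\}=\int h^{-n}\,d\sigma.
\end{equation}
If $U$ is a finite union of quadrants $Q_{s,t}$, let $I_m(U)=\sum_{(x,y)\in U}\fa_{mx}\cap\fb_{my}$. Comparing \eqref{eqn:stairs} for ideals and for quadrants, and using \eqref{eqn:mu}, we get $n!\,\ell(R/I_m(U))/m^n\to\mu(Q\setminus U)$.

Let $U_j^-$ be the union of the $Q_{s,t}$ with $(s,t)\in2^{-j}\bZ_{\ge0}^2$ and $h(s,t)\ge1$. Define $U_j^+$ in the same way with the condition $h(s+2^{-j},t+2^{-j})\ge1$. These are finite unions by Dickson's lemma, and $U_j^-\subset\{h\ge1\}\subset U_j^+$. So $I_m(U_j^-)\subset h(\fa,\fb)_m\subset I_m(U_j^+)$. The indicator functions of $U_j^\pm$ converge to that of $\{h\ge1\}$ outside $\{h=1\}$, which is $\mu$-null by the polar form of $\mu$. Since $\mu(Q\setminus U_1^-)<\infty$, dominated convergence gives \eqref{eqn:gauge}.

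The sum $h(\fa,\fb)_m+h'(\fa,\fb)_m$ is the ideal attached to the gauge $\max\{h,h'\}$. Inclusion--exclusion of colengths and \eqref{eqn:gauge} give
\[
 \e\big(h(\fa,\fb)\cap h'(\fa,\fb)\big)=\int\max\{1/h,1/h'\}^n\,d\sigma.
\]
Apply this to $h/s$ and $h'/t$. By the uniqueness in Lemma \ref{lem:measure}, $\sigma'$ is the push-forward of $(h+h')^{-n}\sigma$ under $(h,h')/(h+h')$, which is the assertion.
\end{proof}

Since $h(\fa,\fb)\subset h(\widetilde\fa,\widetilde\fb)$ and the multiplicities agree, the saturation of $h(\fa,\fb)$ depends only on $\widetilde\fa$ and $\widetilde\fb$.

\begin{corollary}\label{cor:segment}
Theorem \ref{thm:geodesic}(1) holds for complete local domains.
\end{corollary}

\begin{proof}
The path is given by the gauges $g_t=(1-t)x+ty$, so the distance between its points at times $s$ and $t$ is $\int|g_s^{-n}-g_t^{-n}|\,d\sigma$. This is continuous, since $g_t^{-n}\le\max\{x^{-n},y^{-n}\}\in L^1(\sigma)$. It is additive over subintervals, since $g_t^{-n}$ is monotone in $t$ at each point of $\Sigma$.
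\end{proof}

\subsection{The triangle inequality}

Fix $p$, and write $\alpha=x^{-n/p}$, $\beta=y^{-n/p}$. For $r>0$ put $\fa[r]=r^{-p/n}\fa$, a filtration that increases with $r$. For $p>1$ and $s>0$, define
\[
 \delta_p(\fa,\fb)=\|(\alpha-\beta)_+\|_{L^p(\sigma)},\qquad T_s(\fa,\fb)=\int_0^\infty\delta(\fa[r+s],\fb[r])\,dr .
\]
Thus $d_p(\fa,\fb)^p=\delta_p(\fa,\fb)^p+\delta_p(\fb,\fa)^p$.

\begin{lemma}\label{lem:T}
If $p>1$, then $\delta_p(\fa,\fb)\le s$ if and only if $(p-1)T_s(\fa,\fb)\le s$.
\end{lemma}

\begin{proof}
By \eqref{eqn:sigma}, $\delta(\fa[r+s],\fb[r])=\int\big(\alpha^p(r+s)^{-p}-\beta^pr^{-p}\big)_+d\sigma$. The integrand is nonzero exactly when $\alpha>\beta$ and $r>s\beta/(\alpha-\beta)$. Integrating in $r$ gives $(p-1)T_s(\fa,\fb)=s^{1-p}\delta_p(\fa,\fb)^p$.
\end{proof}

\begin{proposition}\label{prop:dp}
The function $d_p$ is a metric on $\Fil^s$, and
\begin{equation}\label{eqn:mazur}
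 d_p(\fa,\fb)^p\le d_1(\fa,\fb)\le p\,(\e(\fa)+\e(\fb))^{1-1/p}\,d_p(\fa,\fb).
\end{equation}
Its completion is $\cE$, with the $d_1$-topology.
\end{proposition}

\begin{proof}
We may assume $p>1$. By \eqref{eqn:triangle},
\[
 \delta(\fa[r+s+s'],\fc[r])\le\delta(\fa[r+s'+s],\fb[r+s'])+\delta(\fb[r+s'],\fc[r]).
\]
Hence $T_{s+s'}(\fa,\fc)\le T_s(\fa,\fb)+T_{s'}(\fb,\fc)$. By Lemma \ref{lem:T}, $\delta_p$ satisfies the triangle inequality. So does $d_p$, by Minkowski's inequality in $\bR^2$.

For \eqref{eqn:mazur}, integrate $|\alpha-\beta|^p\le|\alpha^p-\beta^p|\le p|\alpha-\beta|\max\{\alpha,\beta\}^{p-1}$ and use H\"older's inequality. Also $|\e(\fa)^{1/p}-\e(\fb)^{1/p}|\le d_p(\fa,\fb)$, so $\e$ is bounded on $d_p$-bounded sets. Thus $d_p$ and $d_1$ are uniformly equivalent on bounded sets, and the remaining claims follow.
\end{proof}

\subsection{Convexity}

For $0<t<1$, let $h_t=((1-t)\alpha+t\beta)^{-p/n}$, extended by zero on the axes, and let $h_0=x$, $h_1=y$. These are power means with negative exponent, hence concave gauges. The path \eqref{eqn:gamma} is the saturation of $h_t(\fa,\fb)$. All the quantities $\e,\delta,T_s,d_p$ depend only on saturations, so in the proofs below we work with the unsaturated families. For $\gamma_t=h_t(\fa,\fa')$ with $0<t<1$, the definition reads
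\begin{equation}\label{eqn:levels}
 \gamma_t[r]_m=\sum_{a,b>0,\ (1-t)a+tb\le r}\fa[a]_m\cap\fa'[b]_m.
\end{equation}

\begin{proposition}\label{prop:convex}
Theorem \ref{thm:geodesic}(3) holds for complete local domains.
\end{proposition}

\begin{proof}
The paths have constant speed by Proposition \ref{prop:gauge}. Let $\gamma_t=h_t(\fa,\fa')$ and $\eta_t=h_t(\fb,\fb')$, with endpoints in $\Fil^s$ and $0<t<1$. We claim that
\begin{equation}\label{eqn:conical}
 d_p(\gamma_t,\eta_t)\le(1-t)\,d_p(\fa,\fb)+t\,d_p(\fa',\fb').
\end{equation}

If $p=1$, then $\e$ is affine along these paths by Proposition \ref{prop:gauge}. Since $\gamma_t\cap\eta_t$ contains $h_t(\fa\cap\fb,\fa'\cap\fb')$, we have $\e(\gamma_t\cap\eta_t)\le(1-t)\e(\fa\cap\fb)+t\,\e(\fa'\cap\fb')$. This gives \eqref{eqn:conical}.

Now let $p>1$. Fix $s>\delta_p(\fa,\fb)$, $s'>\delta_p(\fa',\fb')$ and $\epsilon,L>0$, and put $\bar s=(1-t)s+ts'+\epsilon$. For each $m$, let $J$ be the intersection of $\fa[\epsilon]_m$, $\fa'[\epsilon]_m$, $\fb[\epsilon]_m$ and $\fb'[\epsilon]_m$. Define flags $W\subset G$ in $M=R/J$ by
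\[
 G_r=\fb[r+\epsilon]_m/J,\qquad W_r=\big(\fa[r+\epsilon+s]_m\cap\fb[r+\epsilon]_m\big)/J\qquad(0\le r<L),
\]
and $G_r=W_r=M$ for $r\ge L$. Define $W'\subset G'$ in the same way from $\fa',\fb',s'$. By Lemma \ref{lem:trace},
\[
 \int_0^\infty\ell\left(\frac{(G*G')_r}{(W*W')_r}\right)dr=(1-t)\int_0^L\ell(G_r/W_r)\,dr+t\int_0^L\ell(G'_r/W'_r)\,dr.
\]
By \eqref{eqn:levels}, $(G*G')_r$ contains the image of $\eta_t[r]_m$. For $0<r<L'=\min\{t,1-t\}L$, only indices below $L$ occur in the sum defining $(W*W')_r$, so $(W*W')_r\subset\gamma_t[r+\bar s]_m/J$. For such $r$, the integrand on the left is therefore at least
\[
 \ell\big(\eta_t[r]_m/(\gamma_t[r+\bar s]_m\cap\eta_t[r]_m)\big).
\]
Multiply by $n!/m^n$ and let $m\to\infty$. Use Fatou's lemma on the left, and on the right use bounded convergence, which applies as $\ell(M)=O(m^n)$. Then let $L\to\infty$. The result is
\[
 T_{\bar s}(\gamma_t,\eta_t)\le(1-t)T_s(\fa,\fb)+tT_{s'}(\fa',\fb')\le\bar s/(p-1).
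\]
By Lemma \ref{lem:T}, $\delta_p(\gamma_t,\eta_t)\le\bar s$. So \eqref{eqn:conical} holds for $\delta_p$, and hence for $d_p$.

Next we show that subpaths are again of the form \eqref{eqn:gamma}. Let $0\le a<b\le1$ and $c=(1-t)a+tb$. Since $h_t(h_a,h_b)=h_c$, we have $\gamma_c\subset h_t(\widetilde\gamma_a,\widetilde\gamma_b)$. The two sides have the same multiplicity by Proposition \ref{prop:gauge}, hence the same saturation. Applying \eqref{eqn:conical} to subpaths proves convexity. Finally, \eqref{eqn:conical} shows that $\gamma_t$ is Lipschitz in its endpoints. So it extends to $\cE$, and the stated properties pass to the limit.
\end{proof}

For $p=2$, put $\langle\fa,\fb\rangle=\int\alpha\beta\,d\sigma_{\fa,\fb}$, so that $d_2(\fa,\fb)^2=\e(\fa)+\e(\fb)-2\langle\fa,\fb\rangle$. The next proof adapts the concavity argument for filtrations of a modular lattice in \cite{Cor18}.

\begin{proposition}\label{prop:cat}
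Let $p=2$, let $\fa,\fa',\fc\in\Fil^s$, and let $\gamma_t=h_t(\fa,\fa')$. Then
\begin{equation}\label{eqn:CN}
 d_2(\fc,\gamma_t)^2\le(1-t)\,d_2(\fc,\fa)^2+t\,d_2(\fc,\fa')^2-t(1-t)\,d_2(\fa,\fa')^2.
\end{equation}
\end{proposition}

\begin{proof}
Assume $0<t<1$. By Proposition \ref{prop:gauge}, $\e(\gamma_t)=(1-t)\e(\fa)+t\,\e(\fa')-t(1-t)d_2(\fa,\fa')^2$. So we must show that $\langle\fc,\gamma_t\rangle\ge(1-t)\langle\fc,\fa\rangle+t\langle\fc,\fa'\rangle$.

Use \eqref{eqn:sigma}, inclusion--exclusion of colengths, and the identity $\int_0^\infty\min\{\alpha^2,\beta^2/r^2\}\,dr=2\alpha\beta$. For $\fb=\fa,\fa',\gamma_t$, they give
\[
 2\langle\fc,\fb\rangle=\int_0^\infty\lim_m\frac{n!}{m^n}\,\ell\big(R/(\fc_m+\fb[r]_m)\big)\,dr .
\]
Fix $L>0$. Let $F,F'$ be the flags in $M=R/\fc_m$ given by the images of $\fa[r]_m$ and $\fa'[r]_m$ for $0<r<L$, and by $M$ for $r\ge L$. By \eqref{eqn:levels}, $(F*F')_r$ contains the image of $\gamma_t[r]_m$, and it equals $M$ for $r\ge L$. Lemma \ref{lem:trace} gives
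\[
 (1-t)\tr F+t\tr F'\le\int_0^L\ell\big(R/(\fc_m+\gamma_t[r]_m)\big)\,dr.
\]
Multiply by $n!/m^n$, let $m\to\infty$ using bounded convergence, and then let $L\to\infty$.
\end{proof}

\section{Topology of the space of filtrations}\label{sec:topology}

In this section $n\ge2$. We first approximate a divisorial valuation by valuations of small multiplicity.

\begin{lemma}\label{lem:valuations}
Let $v\in\cV$. There are a set $\Lambda$ with $|\Lambda|\ge\tau$, nonzero elements $a_\fq\in\fm$, and valuations $w_{\fq,N}\in\cV$, for $\fq\in\Lambda$ and $N\ge1$, such that
\begin{enumerate}
\item $w_{\fq,N}\ge v$ on $R$;
\item each $f\in R$ satisfies $w_{\fq,N}(f)=v(f)$ for all $N$, except for finitely many $\fq$;
\item $w_{\fq,N}(a_\fq)\ge N$;
\item for fixed $\fq$, the ideals $I_N=(a_\fq)+\fm^N$ satisfy $\e(I_N)=O(N^{n-1})$, and $\e(w_{\fq,N})\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

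\begin{proof}
By (F5), the valuation ring of $v$ is $A_P$, where $A$ is a finitely generated $R$-subalgebra of the fraction field. The quotient $A/P$ is a finitely generated $\kappa$-domain of dimension $n-1\ge1$. After inverting an element outside $P$, we may assume that $P=xA$ and that $A/P$ is regular. Let $\Lambda$ be the set of primes $\fq\supset P$ with $\fq/P$ of height one. Noether normalization shows that $|\Lambda|\ge\tau$.

Each $A_\fq$ is a regular local ring with parameters $x,y$, and its residue field $k(\fq)$ has transcendence degree $n-2$ over $\kappa$. The ring $A'=A_\fq[y/x^N]$ satisfies $A'/xA'\cong k(\fq)[Y]$. So $A'_{(x)}$ is a discrete valuation ring dominating $A_\fq$, and it defines $w_{\fq,N}\in\cV$ with values $1$ on $x$ and $N$ on $y$.

A nonzero $f\in R$ can be written as $x^{v(f)}g$ with $g\in A\setminus P$, and $g$ lies in only finitely many $\fq\in\Lambda$. This proves (1) and (2). For (3), write $y=a_\fq/b$ with $a_\fq,b\in R$.

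For (4), extend $a_\fq$ to a system of parameters $a_\fq,z_2,\dots,z_n$. Then
\[
 \e(I_N)\le\e(a_\fq,z_2^N,\dots,z_n^N)=N^{n-1}\e(a_\fq,z_2,\dots,z_n).
\]
Since $w_{\fq,N}(I_N)\ge N$, we also have $N^n\e(w_{\fq,N})\le\e(I_N)$.
\end{proof}

\begin{proposition}\label{prop:decreasing}
Theorem \ref{thm:topology}(3) holds for complete local domains.
\end{proposition}

\begin{proof}
Put $\f=\f_\fa$. Since $R/\fa_\lambda$ is Artinian, each $\fa_\lambda$ is cut out by finitely many of the conditions $v(f)\ge\lambda\f(v)$. Considering rational $\lambda$ and using left continuity, we find $v_1,v_2,\ldots\in\cV$ with
\[
 \fa_\lambda=\{f\mid v_j(f)\ge\lambda\f(v_j)\text{ for all }j\}\qquad\text{for all }\lambda>0.
\]
For each $j$, apply Lemma \ref{lem:valuations} to $v_j$ and choose distinct $\fq_1,\fq_2,\ldots\in\Lambda$. Let $w_{jk}=w_{\fq_k,N}$, with $N$ so large that $\f(v_j)^n\e(w_{jk})<2^{-j-k}\epsilon$. Define
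\[
 \fa^{(l)}_\lambda=\{f\mid w_{jk}(f)\ge\lambda\f(v_j)\text{ for all }j,k\le l\}.
\]
These filtrations are saturated and decrease with $l$. Subadditivity of colengths gives $\e(\fa^{(l)})<\epsilon$. By Lemma \ref{lem:valuations}(1),(2), we have $\inf_kw_{jk}(f)=v_j(f)$ for all $f$. Hence $\bigcap_l\fa^{(l)}=\fa$.
\end{proof}

\begin{proposition}\label{prop:hilbert}
The space $\cE$ is homeomorphic to $\ell^2(\tau)$, and $\Fil^s$ is meagre in $\cE$.
\end{proposition}

\begin{proof}
Fix $v\in\cV$ and use the notation of Lemma \ref{lem:valuations}. Applying part (2) to generators shows that each $\fm$-primary ideal $I$ satisfies $w_{\fq,N}(I)=v(I)$ for all $N$, except for finitely many $\fq$. Choose $\fq$ for which this holds for $I=\fm$. Then $\sup_\cV\f_{I_N}/\f_\fm\ge N/v(\fm)$.

Put $\psi_N=\f_{I_N}/\e(I_N)^{1/n}$. Then $\|\psi_N\|=1$, and $\sup_\cV\psi_N/\f_\fm\to\infty$ by Lemma \ref{lem:valuations}(4). For $\f\in\cE$ and $\epsilon>0$, the point $\f+\epsilon\psi_N$ thus leaves the closed set $\{\psi\in\cE\mid\psi\le C\f_\fm\}$ when $N$ is large. So these closed sets are nowhere dense. They cover $\Fil^s$ as $C$ runs over the integers, by Lemma \ref{lem:bounded}. Hence $\Fil^s$ is meagre.

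The integers $\e(I_N)$ are nondecreasing. If they were bounded, Proposition \ref{prop:key} would make $\f_{I_N}$ eventually constant, contrary to the first paragraph. So $\e(I_N)\to\infty$. As $\f_{I_N}(w)\le w(a_\fq)$ for all $w$, it follows that $\psi_N\to0$ pointwise. Thus $\epsilon\psi_N$ has no norm convergent subsequence, and $\cE$ is not locally compact at $0$.

A closed convex subset of a Banach space that is not locally compact is homeomorphic to an infinite-dimensional Hilbert space. This is due to Dobrowolski and Toru\'nczyk in the separable case and to Banakh and Cauty in general \cite[Theorem 3]{BC11}. It remains to show that the least cardinality of a dense subset of $\cE$ is $\tau$.

The functions $c\f_I$ with $c>0$ rational are dense, by Propositions \ref{prop:formula} and \ref{prop:complete}. There are at most $\tau$ of them, because each $R/\fm^k$ is Noetherian of cardinality at most $\tau$. Suppose that $\tau$ is uncountable and that $\cE$ has a dense subset of smaller cardinality. Then it has such a subset consisting of functions $c\f_I$. Each of them excludes only finitely many $\fq\in\Lambda$ in the first paragraph. So some $\fq$ satisfies $\f(w_{\fq,N})=\f(v)$ for all $N$ and all $\f$ in this subset, and hence for all $\f\in\cE$. This fails for $\f=\f_{I_N}$ when $N>v(a_\fq)$.
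\end{proof}

\section{Proof of the main results}\label{sec:proof}

Let $R$ be any Noetherian local ring of dimension $n\ge1$. A subscript or superscript $i$ refers to the complete local domain $R_i$.

By Lemma \ref{lem:restriction}(2), the set of functions $\f_\fa$ is the product of the corresponding sets for the $R_i$. The nef cone is the pointwise closure of this set, so it is also a product. On each $R_i$, the multiplicity depends only on the associated function, by Proposition \ref{prop:formula}. So \eqref{eqn:assoc} and Lemma \ref{lem:restriction}, with part (2) applied to $\fa^{u,S}$, give
\begin{equation}\label{eqn:product}
 \e(\fa\cap\fb)=\sum_im_i\,\e(\fa R_i\cap\fb R_i),\qquad \vol(u)=\sum_im_i\,\vol(u|_{\cV_i}).
\end{equation}
Hence $\cB=\prod_i\cB_i$, $\cE=\prod_i\cE_i$ and $\Fil^s=\prod_i\Fil^s_i$.

If $R$ is analytically irreducible, then $\rho=1$ and restriction identifies $\cV$ with the normalized divisorial valuations of $R$ centered at $\fm$ \cite[\S9.3]{HS06}. By Lemma \ref{lem:bounded} and Proposition \ref{prop:formula}, $\Fil$ is the set of filtrations of positive multiplicity. So our spaces agree with those of \cite{Qi24}.

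\begin{proof}[Proof of Theorem \ref{thm:completion}]
By \eqref{eqn:product}, the norm on $\cB$ is a weighted $\ell^n$-sum of the norms on the $\cB_i$, and $d_1=\sum_im_id_1^{(i)}$ both on filtrations and on $\cE$. Now apply Proposition \ref{prop:complete} to each $R_i$. The first inequality in \eqref{eqn:holder} follows by summation. The proof of the second in Corollary \ref{cor:holder} uses only that $\|\cdot\|$ is a norm that is monotone in $|u|$, so it applies without change. For (4), each term $\vol(\f|_{\cV_i})$ is lower semicontinuous. So along a pointwise convergent net, the sum converges to $\vol(\f)$ only if every term converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
By \eqref{eqn:product}, the measure $\sigma=\sum_im_i\sigma_{\fa R_i,\fb R_i}$ satisfies \eqref{eqn:sigma}, and it is unique as in Lemma \ref{lem:measure}. Hence $d_p^p=\sum_im_i(d_p^{(i)})^p$. For a concave gauge $h$, the definitions give
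\[
 \f_{h(\fa,\fb)}(v)=\inf_{h(x,y)>0}\frac{\f_{x\fa\cap y\fb}(v)}{h(x,y)}.
\]
By Lemma \ref{lem:restriction}(1), this function restricts on $\cV_i$ to that of $h(\fa R_i,\fb R_i)$. So all our paths are products of the corresponding paths for the $R_i$.

Parts (1)--(3) now follow from Corollary \ref{cor:segment} and Propositions \ref{prop:dp} and \ref{prop:convex}, since an $\ell^p$-norm of nonnegative convex functions is convex. The inequality \eqref{eqn:CN} passes to weighted $\ell^2$-products and to completions. A geodesic space in which it holds for the midpoint of a geodesic between any two points is CAT(0) \cite[II.1.9]{BH99}. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
The set $\Fil^s\subset\cB$ is convex because $\f_{c\fa}=c\f_\fa$ and $\f_{\fa\fb}=\f_\fa+\f_\fb$. By \eqref{eqn:holder}, its $d_1$-topology is the norm topology. This proves (1).

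All the $R_i$ have residue field $\kappa$, and $\ell^2(\tau)^\rho\cong\ell^2(\tau)$. So the first two claims in (2) follow from Proposition \ref{prop:hilbert}. A completely metrizable dense subspace of $\cE$ is a dense $G_\delta$, and by Baire's theorem it is not meagre.

For (3), note that $\fa$ is obtained from saturated filtrations on the $R_i$ by the construction of Lemma \ref{lem:restriction}(2). Apply Proposition \ref{prop:decreasing} to each of them, with $\epsilon/\sum_im_i$ in place of $\epsilon$. Then combine the resulting sequences by the same construction, which preserves saturatedness and intersections.
\end{proof}

\section{Discussions}\label{sec:discussion}

\subsection{Relation to earlier results}

In Darvas' theory \cite{Dar15}, the $d_p$-completions of the space of K\"ahler potentials are finite energy classes that depend on $p$. Metrics $d_p$ on non-Archimedean norms are defined through relative spectra in \cite{BE21,BJ21}. Our $d_p$ uses the spectrum after the substitution $x\mapsto x^{-n/p}$. The estimate \eqref{eqn:mazur} is the usual one for the Mazur map, and it explains why the local completion does not depend on $p$. The volume norm is similar in spirit to the Monge--Amp\`ere norm of Cegrell and Wiklund \cite{CW05} on differences of plurisubharmonic functions.

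The last statement of Corollary \ref{cor:holder} is Rees' theorem for filtrations \cite{BLQ24,Cut26}, and the first inequality in \eqref{eqn:holder} is a quantitative form of it. The scaled filtrations $k^{-1}\fa$ converge to $0\in\cE\setminus\Fil^s$. So the completeness assertion for saturated monomial filtrations in \cite[Theorem 1.2(2)]{Qi24} cannot hold as stated. Our proofs do not use it.

\subsection{An example}

The failure of completeness is not only a matter of degeneration to $0$, or of unbounded functions.

\begin{example}
Let $R=\mathbb C[\![x,y]\!]$ and let $c_1,c_2,\ldots\in\mathbb C$ be distinct. Let $w_k$ be the monomial valuation with weights $(1,2^{k+1})$ in the coordinates $(x,y-c_kx)$, so that $\e(w_k)=2^{-k-1}$. The filtrations
\[
 \fa^{(l)}_\lambda=\{f\mid w_k(f)\ge\lambda\text{ for }k\le l\}
\]
have multiplicity less than $1/2$. Their intersection is the $\fm$-adic filtration, of multiplicity $1$, because $w_k(f)$ is at least the order of $f$, with equality unless $y-c_kx$ divides the initial form of $f$.

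The sequence is Cauchy, and its limit $\f\in\cE$ lies between two positive multiples of $\f_\fm$. If $\f$ were the function of a filtration $\fb$, then $\fb\subset\fa^{(l)}$ for all $l$, so that $1\le\e(\fb)=\vol(\f)\le1/2$. Hence $\f\notin\Fil^s$. The example is modeled on the classical discontinuous subharmonic function $\sum_k\epsilon_k\log|z-c_k|$.
\end{example}

\subsection{A question}

By \eqref{eqn:approx}, every $\f\in\cE$ is the limit of an increasing sequence $\f_{S_k}$, whose terms come from filtrations cut out by finitely many divisorial valuations. We do not prove the following stronger statement, and none of our arguments needs it. It is the local counterpart of the envelope property of \cite{BJ22}.

\begin{question}
If $R$ is a complete local domain, is every nonzero $\f\in\cE$ the limit of an increasing sequence of functions $c_k\f_{I_k}$?
\end{question}

\end{document}
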